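\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TL}{\widetilde{O}}
\newcommand{\DIA}{\diamond}
\newcommand{\SDO}{\textsc{Sdo}}
\newcommand{\SSR}{\textsc{Ssrp}}
\newcommand{\QU}{\textsc{Query}}
\newcommand{\Hist}{\textsc{Hist}}
\newcommand{\Last}{\textsc{Last}}
\newcommand{\Append}{\textsc{Append}}
\newcommand{\Prefix}{\textsc{Prefix}}
\newcommand{\Member}{\textsc{Member}}
\newcommand{\Test}{\textsc{Test}}

\title{A Simple Near Optimal Algorithm for the\\ Single Source Fault Tolerant Distance Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected unweighted graph with $n$ vertices, $m$ edges and a source $s$. We consider oracles that, given a vertex $t$ and an edge $e$, return the distance from $s$ to $t$ after $e$ fails. The main theorem of Dey and Gupta (ESA 2022) states that such an oracle, with size $\TL(n\sqrt n)$ and query time $\TL(1)$, can be built deterministically in $\TL(m\sqrt n)$ time.\footnote{$\TL(\cdot)$ suppresses factors polylogarithmic in $n$. Space is counted in words of $O(\log n)$ bits.}

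We give a short, self-contained proof of this theorem. Our algorithm is a breadth first search that handles all failures together. Each vertex keeps a list of the failures under which it has not yet been reached, and notifies its neighbors when this list shrinks. We show that a list shrinks $O(\sqrt n)$ times and that each update is a binary search. The proof needs no recursion on the graph, no hitting set and no replacement path subroutine.
\end{abstract}

\section{Introduction}

When a link of a network goes down, we would like to know the new distances without searching the whole network again. A fault tolerant distance oracle is a data structure that is prepared in advance for this purpose. We study the case of one source and one failed edge in an undirected unweighted graph.

\begin{definition}
A single source distance oracle for one edge fault, or $\SDO(1)$, is a data structure for a graph $G$ and a source $s$ that supports the following operation for every vertex $t$ and edge $e$:
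\begin{center}
$\QU(s,t,e)$: return the distance from $s$ to $t$ in $G\setminus e$.
\end{center}
\end{definition}

Gupta and Singh \cite{GS18} showed that $\TL(n\sqrt n)$ space suffices for $\TL(1)$ query time. Bil\`o, Cohen, Friedrich and Schirneck \cite{BCFS21} built an oracle with these guarantees deterministically in $\TL(m\sqrt n+n^2)$ time. The main theorem of Dey and Gupta \cite{DG22} removes the $n^2$ term. We give a new proof of their theorem, with explicit logarithmic factors.

\begin{theorem}\label{thm:sdo}
Given an undirected unweighted graph and a source, a deterministic algorithm builds an $\SDO(1)$ in $O(m\sqrt n\log^2 n)$ time. The oracle has size $O(n\sqrt n\log n)$ and query time $O(\log^2 n)$.
\end{theorem}

To our knowledge, the construction in \cite{DG22} is the only earlier one for these bounds. It splits the shortest path tree at a separator and recurses on two graphs with added weighted edges. At each node of the recursion it calls a single pair replacement path algorithm and runs a variant of Dijkstra's algorithm. Its analysis divides into cases by the positions of $t$ and $e$ and by the shape of a canonical replacement path.

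Our proof uses none of these steps. It has one update rule, which serves all pairs $(t,e)$, and it rests on three elementary lemmas about distances in $G$. The only data structure is a list with jump pointers. We prove everything that we use.

\subsection{Application: Single Source Replacement Paths}

In the single source replacement path problem ($\SSR$), we fix a shortest path tree rooted at $s$. The output $\mathcal R$ lists the distance from $s$ to $t$ in $G\setminus e$ for every vertex $t$ and every edge $e$ on the tree path to $t$. Chechik and Cohen \cite{CC19} gave a randomized $\TL(m\sqrt n+n^2)$ time algorithm, together with a conditional lower bound of $mn^{1/2-o(1)}$ for combinatorial algorithms. As in \cite{DG22}, one query per output value turns Theorem~\ref{thm:sdo} into the following.

\begin{theorem}
In undirected unweighted graphs, $\SSR$ can be solved deterministically in $O((m\sqrt n+|\mathcal R|)\log^2 n)$ time.
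\end{theorem}

\subsection{Related Work}

Gupta, Jain and Modi \cite{GJM20} simplified the algorithm of \cite{CC19} and extended it to several sources. Chechik and Magen \cite{CM20} treated directed graphs. Recently, Harada and Izumi \cite{HI26} gave a particularly simple algorithm that covers both extensions. These algorithms are randomized and have an $n^2$ term in their running time, so they do not yield Theorem~\ref{thm:sdo}. Harada and Terao \cite{HT26} gave a simple deterministic $O(m\sqrt n)$ time algorithm for a single destination in a directed graph. Harada, Kitamura, Izumi and Masuzawa \cite{HKIM24} built a $(1+\varepsilon)$-approximate single source oracle in nearly linear time.

\section{Preliminaries}

Let $G=(V,E)$ be a simple undirected unweighted graph. Only the component of $s$ matters, so we assume that $G$ is connected. Fix any breadth first search (BFS) tree, drawn with its root $s$ at the top. If $u$ is an ancestor of $v$, possibly $v$ itself, then $uv$ denotes the tree path from $u$ to $v$. It is a shortest path in $G$. An edge with endpoints $u$ and $v$ is written $(u,v)$, in either order. Its \emph{depth} is the larger of the distances from $s$ to $u$ and to $v$.

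We write $|R|$ for the number of edges of a path $R$, $R[u,v]$ for its subpath from $u$ to $v$, and $+$ for concatenation. Paths are simple, while a concatenation may be a walk. The distance from $s$ to $t$ in $G\setminus e$ is denoted by $|st\DIA e|$ and may be infinite. It is at least $|st|$, with equality if $e$ is not on $st$.

\begin{definition}[Blocking edges]
For a vertex $t$ and an integer $\ell\ge0$, let
\[
B_\ell(t)=\{e\in E:\ |st\DIA e|>\ell\}.
\]
\end{definition}

These are the edges that lie on every path of length at most $\ell$ from $s$ to $t$. Clearly $B_0(t)\supseteq B_1(t)\supseteq\cdots$. If $\ell<|st|$, then $B_\ell(t)=E$. If $\ell\ge|st|$, then all edges of $B_\ell(t)$ lie on $st$, and we regard $B_\ell(t)$ as a \emph{list} ordered from top to bottom.

\begin{definition}[Active vertex]
A vertex $t$ is active in round $\ell\in\{0,\dots,n-1\}$ if $\ell=|st|$, or if $\ell=|st\DIA e|$ for some edge $e$.
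\end{definition}

Thus $t$ is first active in round $|st|$. In a later round $\ell$, it is active exactly when $B_\ell(t)$ is smaller than $B_{\ell-1}(t)$. The source is active only in round $0$, and its list is always empty.

\section{Overview of the algorithm}

Imagine running a BFS from $s$ in each graph $G\setminus e$, with all these searches advancing by one layer per round. After round $\ell$, the set $B_\ell(t)$ names the searches that have not yet reached $t$. Our oracle records this set whenever $t$ is active. Three facts make this efficient.

\begin{enumerate}
\item To decide whether $e\in B_\ell(t)$, it is enough to consult $t$ and those neighbors of $t$ that were active in round $\ell-1$ (Lemma~\ref{lem:rule}).
\item If $p$ is the parent of $t$, then $B_\ell(t)$ is a \emph{prefix} of the list $B_{\ell-1}(p)$ extended by $(p,t)$ (Lemma~\ref{lem:prefix}). So we can find it by testing $O(\log n)$ edges, and it can share its memory with the list of $p$.
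\item Each vertex is active in $O(\sqrt n)$ rounds (Lemma~\ref{lem:count}). So each edge is scanned $O(\sqrt n)$ times.
\end{enumerate}

Each fact has a precedent. The first is the usual last edge recurrence, which \cite{GJM20,HI26} apply to individual pairs $(t,e)$. The second is a length-bounded analogue of a familiar property of dominators: the dominator sets of a flow graph are lists with shared prefixes, as exploited by Cooper, Harvey and Kennedy \cite{CHK01}. The third is a variant of the $O(\sqrt n)$ bounds in \cite{PP13,GS18,BCFS21}, and we borrow from these papers the idea of charging long detours to disjoint sets of vertices. Keeping $O(\sqrt n)$ sorted records per vertex, and scanning its edges once per record, is also the accounting of \cite{DG22}. The new step is to propagate the whole sets $B_\ell(t)$, using their prefix structure, in place of decomposing the graph.

\section{Properties of blocking edges}

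\subsection{The update rule}

\begin{lemma}\label{lem:rule}
Let $t\ne s$ and $1\le\ell\le n-1$, and let $Y$ be the set of neighbors of $t$ that are active in round $\ell-1$. Then
\begin{equation}\label{eq:rule}
B_\ell(t)=B_{\ell-1}(t)\cap\bigcap_{y\in Y}\bigl(B_{\ell-1}(y)\cup\{(y,t)\}\bigr).
\end{equation}
Moreover, if $t$ is active in round $\ell$, then $Y\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $e\in B_\ell(t)$. Then $e\in B_{\ell-1}(t)$, and every neighbor $y$ with $(y,t)\ne e$ satisfies $|sy\DIA e|\ge|st\DIA e|-1>\ell-1$. So $e$ belongs to the right-hand side.

Now let $e\in B_{\ell-1}(t)\setminus B_\ell(t)$, that is, $|st\DIA e|=\ell$. Let $(y,t)$ be the last edge of a shortest path from $s$ to $t$ in $G\setminus e$. Then $(y,t)\neq e$ and $|sy\DIA e|=\ell-1$. Hence $y\in Y$ and $e\notin B_{\ell-1}(y)\cup\{(y,t)\}$. This proves \eqref{eq:rule}.

We have just seen that $Y\neq\emptyset$ if $\ell=|st\DIA e|$ for some $e$. If $\ell=|st|$, then $Y$ contains the parent of $t$.
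\end{proof}

\subsection{A list is a prefix of the extended list of the parent}

\begin{lemma}\label{lem:prefix}
Let $t\ne s$ have parent $p$, and let $\ell\ge|st|$. Let $C$ be the list $B_{\ell-1}(p)$ followed by the edge $(p,t)$. Then $B_\ell(t)$ is a prefix of $C$.
\end{lemma}

\begin{proof}
An edge $e\notin C$ satisfies $|st\DIA e|\le|sp\DIA e|+1\le\ell$, so $B_\ell(t)\subseteq C$.

Suppose that $e$ comes before $f$ in $C$, with $e\notin B_\ell(t)$ and $f\in B_\ell(t)$. Some path $R$ from $s$ to $t$ of length at most $\ell$ avoids $e$. This path must use $f$, so it visits the upper endpoint $v$ of $f$. The vertex $v$ lies on $sp$ below $e$, and therefore the walk $R[s,v]+vp$ avoids $e$. Since $|R[v,t]|\ge|vt|=|vp|+1$, this walk has length at most $\ell-1$. Hence $e\notin B_{\ell-1}(p)$. This is a contradiction, because $e$ is an edge of $C$ other than the last.
\end{proof}

\subsection{A vertex is rarely active}

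\begin{lemma}\label{lem:count}
Every vertex $t$ is active in at most $3\sqrt n+1$ rounds.
\end{lemma}

\begin{proof}
Let $r=\lfloor\sqrt n\rfloor$. The vertex $t$ is active in at most $2r$ rounds before round $|st|+2r$. For each round $\ell\ge|st|+2r$ in which it is active, choose one edge $e$ with $|st\DIA e|=\ell$. Let $F$ be the set of chosen edges. It suffices to show that $|F|\le\sqrt n+1$, and we may assume $|F|\ge2$.

The edges of $F$ lie on $st$. Deleting them cuts $st$ into $|F|+1$ vertex-disjoint subpaths, which we call \emph{pieces}. The $|F|-1$ pieces that contain neither $s$ nor $t$ are \emph{inner}. We make two claims about $H=G\setminus F$.

\begin{enumerate}
\item \emph{A path $Q$ in $H$ that joins two different pieces has more than $2r$ edges.}

As $G$ is undirected, we may assume that $Q$ runs from $u$ to $v$ with $u$ above $v$. Some $e\in F$ lies on $uv$. The walk $su+Q+vt$ avoids $e$, so
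\[
|st|+2r\le|st\DIA e|\le|su|+|Q|+|vt|<|st|+|Q|.
\]

\item \emph{Every inner piece is joined to another piece by a path in $H$.}

Otherwise, let $X$ be a component of $H$ that contains an inner piece and no other piece. Then $s,t\notin X$, and the only edges of $G$ leaving $X$ are the two edges $e,f\in F$ at the ends of this piece. So every path from $s$ to $t$ in $G$ uses both of $e,f$ or neither. This gives $|st\DIA e|=|st\DIA f|$, contrary to the choice of $F$.
\end{enumerate}

For each inner piece, take the set of vertices within distance $r$ of it in $H$. By the first claim, these sets are disjoint. By both claims, each contains the first $r+1$ vertices of a path to another piece. Hence $(|F|-1)(r+1)\le n$, and so $|F|\le\sqrt n+1$.
\end{proof}

\section{Algorithm to build the SDO(1)}

\subsection{The data structure for lists}

Every list that we store consists of some edges of a tree path, ordered from top to bottom. We represent lists by the standard method of jump pointers (see, e.g., \cite{BF04}).

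\begin{lemma}\label{lem:lists}
Lists can be represented by pointers so that the length of a list is available in $O(1)$ time and the following operations are supported. None of them alters an existing list.
\begin{enumerate}
\item $\Append(L,e)$ returns $L$ followed by $e$. It takes $O(\log n)$ time and creates one cell of $O(\log n)$ words.
\item $\Prefix(L,\tau)$ is given a test $\tau$ such that the edges passing $\tau$ form a prefix of $L$, and returns this prefix. It takes $O(\log n)$ time plus $O(\log n)$ calls to $\tau$, and creates no cell.
\item $\Member(L,e)$ decides in $O(\log n)$ time whether $e\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The empty list is the null pointer. A nonempty list $L$ is a pointer to a cell. The cell stores the last edge of $L$, the length $|L|$ and, for each $i\ge0$ with $2^i\le|L|$, a pointer $J_i(L)$ to the list obtained by dropping the last $2^i$ edges. $\Append$ fills the cell of the new list $L'$ using $J_0(L')=L$ and $J_{i+1}(L')=J_i(J_i(L'))$.

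$\Prefix$ returns $L$ if $L$ is empty or its last edge passes. Otherwise, for $i=\lfloor\log_2n\rfloor,\dots,0$, it replaces $L$ by $J_i(L)$ if $2^i<|L|$ and the last edge of $J_i(L)$ fails. After step $i$, the number of failing edges in $L$ is between $1$ and $2^i$. So at the end $J_0(L)$ is the answer.

Depths increase strictly along a list. $\Member$ therefore uses $\Prefix$ to keep the edges whose depth is at most that of $e$, and checks whether the result ends with $e$.
\end{proof}

\subsection{Finding and storing all lists}

For each vertex $t$ we keep an array $\Hist(t)$ of pairs, each consisting of a round and a list. Let $\Last(t)$ be the list in the most recent pair. Algorithm~\ref{alg:build} fills these arrays round by round. In each round it forms the set $Y(t)$ of neighbors of $t$ that were active in the previous round. It then evaluates rule \eqref{eq:rule} on single edges, using $\Member$: an edge $e$ passes $\Test_t$ if
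\begin{itemize}
\item $\Hist(t)$ is empty or $e\in\Last(t)$, and
\item for every $y\in Y(t)$, we have $e=(y,t)$ or $e\in\Last(y)$.
\end{itemize}

\begin{algorithm}[ht]
\caption{Construction of the oracle}\label{alg:build}
compute the BFS tree, and make every $\Hist(t)$ empty\;
add $(0,\text{empty list})$ to $\Hist(s)$, and set $A\leftarrow\{s\}$\;
\For{$\ell=1,\dots,n-1$}{
  scan the edges incident to $A$ to find the set $U$ of vertices $t\ne s$ with a neighbor in $A$, and the set $Y(t)$ of these neighbors for each $t\in U$\;
  \ForEach{$t\in U$}{
    let $p$ be the parent of $t$\;
    $C\leftarrow\Append(\Last(p),(p,t))$\;
    $L_t\leftarrow\Prefix(C,\Test_t)$\;
  }
  $A\leftarrow\{t\in U:\ \Hist(t)\text{ is empty or }|L_t|<|\Last(t)|\}$\;
  for each $t\in A$, add $(\ell,L_t)$ to $\Hist(t)$\;
  for each $t\in U\setminus A$, free the cell created for $t$ in this round\;
}
\end{algorithm}

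\subsection{Correctness}

\begin{lemma}\label{lem:correct}
After round $\ell$, the set $A$ consists of the vertices active in round $\ell$. Each array $\Hist(t)$ consists of the pairs $(j,B_j(t))$, in increasing order of $j$, for the rounds $j\le\ell$ in which $t$ is active.
\end{lemma}

\begin{proof}
The initialization gives the claim for $\ell=0$. Assume that it holds for $\ell-1$. The set of blocking edges of a vertex changes only when the vertex is active. So at the start of round $\ell$, every vertex $v$ with $|sv|\le\ell-1$ has $\Last(v)=B_{\ell-1}(v)$. Every other vertex $v$ has an empty array, and $B_{\ell-1}(v)=E$.

By Lemma~\ref{lem:rule}, all vertices active in round $\ell$ are in $U$. Let $t\in U$ have parent $p$. Some neighbor of $t$ is active in round $\ell-1$, so $|st|\le\ell$ and $|sp|\le\ell-1$. Thus $\Last(p)$ exists, and $C$ is the list of Lemma~\ref{lem:prefix}. By \eqref{eq:rule}, an edge passes $\Test_t$ exactly when it belongs to $B_\ell(t)$. By Lemma~\ref{lem:prefix}, these edges form a prefix of $C$, so $L_t=B_\ell(t)$.

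It follows that $t$ enters $A$ exactly when $\ell=|st|$ or $B_\ell(t)$ is smaller than $B_{\ell-1}(t)$, that is, when $t$ is active in round $\ell$. In that case the correct pair is stored. Finally, a new cell points only to cells of lists stored in earlier rounds, so no stored list uses a freed cell.
\end{proof}

\section{Construction time, size and query time}

In each round, a vertex $t\in U$ causes $O(\log n)$ calls to $\Test_t$. Each call makes at most $1+|Y(t)|\le2|Y(t)|$ calls to $\Member$. So the work for $t$ is $O(|Y(t)|\log^2n)$, which is $O(\log^2n)$ per scanned edge. The edges incident to a vertex $y$ are scanned at most once for each round in which $y$ is active. By Lemma~\ref{lem:count}, the total number of edge scans is at most
\[
\sum_{y\in V}\deg(y)\,(3\sqrt n+1)=O(m\sqrt n).
\]
The initial BFS and the loop over the rounds add $O(m+n)$. Hence the construction takes $O(m\sqrt n\log^2n)$ time.

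The oracle consists of the distances $|sv|$, the arrays $\Hist(t)$ and the cells that were not freed. By Lemma~\ref{lem:count}, the arrays hold $O(n\sqrt n)$ pairs, and at most one cell is kept for each pair. Hence the size is $O(n\sqrt n\log n)$.

\subsection{Answering a query}

To answer $\QU(s,t,e)$, find the first pair $(\ell,L)$ of $\Hist(t)$ with $e\notin L$ and return $\ell$. If there is no such pair, return $\infty$.

By Lemma~\ref{lem:correct}, a pair $(\ell,L)$ has $e\notin L$ exactly when $\ell\ge|st\DIA e|$. If $|st\DIA e|$ is infinite, no pair qualifies. If it is finite, then it is at most $n-1$ and $t$ is active in that round, so the first qualifying pair has $\ell=|st\DIA e|$. The condition is monotone in $\ell$, so a binary search finds this pair with $O(\log n)$ calls to $\Member$, in $O(\log^2n)$ time. This proves Theorem~\ref{thm:sdo}. \qed

\appendix
\section{A remark on Lemma~\ref{lem:count}}

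This remark is not needed for the proof. Lemma~\ref{lem:count} counts true replacement distances. The arXiv version of \cite{DG22} applies an $O(\sqrt n)$ bound to \emph{candidate departing paths}. For an edge $e$ on the tree path $\mathcal P$ from $s$ to the separator, such a path is shortest among the paths to $t$ that avoid $e$ and all vertices of $\mathcal P$ below $e$. It need not be shortest in $G\setminus e$, and with this definition the bound can fail.

Take two paths $v_0,\dots,v_k$ and $x_0,\dots,x_{2k}$, add the edges $(v_j,x_{2j})$ for $0\le j\le k$, and let $s=v_0$. The BFS tree is the first path with at most two further vertices hanging from each $v_j$. So for large $k$, a balanced separator is a vertex $v_i$ with $i=\Theta(n)$ and $i<k$. Let $t=x_{2i+2}$. For each $j<i$, the candidate departing path for $(v_j,v_{j+1})$ is $v_0,\dots,v_j,x_{2j},\dots,x_{2i+2}$, of length $2i+3-j$. These are $\Theta(n)$ different lengths, although every true replacement distance to $t$ is at most $|st|+3$. Algorithm~\ref{alg:build} records only true distances, so it is not affected by this example.

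\end{document}
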